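\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\ve}{\varepsilon}

\title{A Sharp Direct Product Theorem for the Multi-Pass Coin Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the memory needed to compute the majorities of $t$ interleaved streams of $n$ uniform bits. Braverman, Garg, Li, Wang, Woodruff and Zhang (STOC 2024) proved that $k$ passes and $s$ bits of memory require $ks=\Omega(t\log n)$, assuming that $t<n^c$, that $k<\log n$, and that the error is a small constant. We remove these assumptions and determine the constant.
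\begin{enumerate}
\item Computing all $t$ majorities has a sharp threshold at $ks=\frac12 t\log n$. Any constant factor below it, the success probability is $e^{-\Omega(t)}$, for every $t$ and $k$.
\item If a fraction $\gamma<1/2$ of the answers may be wrong, the same holds below $ks=\kappa(\gamma)\cdot\frac12 t\log n$, where $\kappa(\gamma)>0$ is the value of an optimal stopping problem for Brownian motion. This threshold is attained whenever $1\ll k\ll\min\{t,\log n\}$.
\end{enumerate}
Our main tool is a dimension-free variance inequality for sets accepted by read-once branching programs. It also gives multi-pass lower bounds for point query, heavy hitters and biased coins.
\end{abstract}

\section{Introduction}

A counter driven by $n$ random $\pm1$ updates stays within about $\sqrt n$ of zero, so roughly $\frac12\log n$ bits suffice to store it. We ask whether an algorithm can pay less when it has many counters to evaluate, may read its input several times, and may make mistakes.

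\paragraph{Coin Problem.} Here the input is a stream of $n$ uniform bits and the task is to output their majority. Braverman, Garg and Woodruff \cite{BGW20} showed that one pass requires $\Omega(\log n)$ bits of memory. Braverman, Garg, Li, Wang, Woodruff and Zhang \cite{BGL24} proved an $\Omega((\log n)/k)$ bound for $k$ passes, when the error is a sufficiently small constant. Related work treats a single biased coin in one pass \cite{BGZ21}, the broadcast model \cite{KJ26}, and two-player communication \cite{DS26}.

\paragraph{Many coins.} Most applications need several copies of the problem. In the \emph{$t$-Coins Problem}, the input consists of independent uniform vectors $X_1,\dots,X_n\in\{-1,1\}^t$. We call coordinate $i$ the $i$-th \emph{stream}. With $S=\sum_jX_j$, the algorithm must answer $\sgn S_i$ for each $i\in[t]$, where $\sgn 0=1$.

One pass requires $\Omega(t\log n)$ bits \cite{BGW20}. For $k$ passes, the best bound known to us is the direct sum theorem of \cite{BGL24}. It gives $\Omega((t\log n)/k)$ provided that $t<n^c$ for a small constant $c$, that $k<\log n$, and that the error per stream is a small constant. It leaves open the other ranges, the leading constant, and the success probability of algorithms with less memory.

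\subsection{Our Contributions}

Throughout, $o(1)$ refers to $n\to\infty$ and is uniform in $t$, $k$ and $s$. The price of one coin is governed by the following quantity.

\begin{definition}
Let $W$ be a standard Brownian motion. The \emph{error} of a stopping time $\tau\le1$ is $\Pr[\sgn W_\tau\ne\sgn W_1]$. Stopping times may use auxiliary randomness independent of $W$. Let $\kappa(\gamma)$ be the infimum of $\E\tau$ over stopping times of error at most $\gamma$.
\end{definition}

The function $\kappa$ is continuous, $\kappa(0)=1$, and $\kappa(\gamma)=\Theta((1-2\gamma)^2)$ on $[0,1/2]$ (Claim~\ref{cl:kappa}).

\begin{theorem}[Sharp Direct Product]\label{thm:main}
For all $\gamma\in[0,1/2)$ and $\eta>0$ there are $c>0$ and $n_0$ such that the following holds for all $n\ge n_0$ and all $t,k\ge1$. If a $k$-pass algorithm for the $t$-Coins Problem uses $s$ bits of memory and
\[
ks\le(\kappa(\gamma)-\eta)\cdot\frac{t\log n}{2},
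\]
then the probability that at most $\gamma t$ of its answers are wrong is at most $e^{-ct}$.
\end{theorem}

\begin{corollary}[Sharp Direct Sum]\label{cor:sum}
Fix $\gamma\in[0,1/2)$. If the answer for a uniformly random stream is wrong with probability at most $\gamma$, then $ks\ge(\kappa(\gamma)-o(1))\cdot\frac12t\log n$.
\end{corollary}

The case $t=1$ gives the multi-pass coin theorem of \cite{BGL24} for every constant advantage, with a constant that tends to the optimal $1/2$ as $\gamma\to0$. The general case gives their direct sum theorem without its three restrictions. We complement these bounds with algorithms.

\begin{theorem}[Upper Bounds]\label{thm:upper}
\leavevmode
\begin{enumerate}
\item[(a)] For all $t$ and $k$, there is a $k$-pass algorithm with $(1+o(1))\frac{t\log n}{2k}+O(t+\log\log n)$ bits of memory whose answers are all correct with probability $1-o(1)$.
\item[(b)] Fix $\gamma\in(0,1/2)$ and $\eta>0$. For all large $n$, all $t$ and all $k\ge2$, there is a $k$-pass algorithm with $(\kappa(\gamma)+\eta)\frac{t\log n}{2(k-1)}+O(t+\log n)$ bits of memory that gives at most $\gamma t$ wrong answers with probability $1-2e^{-\Omega(t)}$.
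\end{enumerate}
\end{theorem}

So $\kappa(\gamma)$ cannot be increased in Theorem~\ref{thm:main} for any $\gamma$. For $\gamma=0$, the threshold is attained for every $t$ and every $k=o(\log n/\log\log n)$. For $\gamma>0$, it is attained when $k\to\infty$ and $k=o(\min\{t,\log n\})$.

Fano's inequality shows that the final state needs $\Omega(t)$ bits. Hence, for every constant error in $(0,1/2)$, every $k$ and every $t\ge\log\log n$, the space complexity is $\Theta(t+(t\log n)/k)$.

As in \cite{BGW20,BGL24}, we first bound how much of the variance of $S$ the algorithm can explain. Our bound is sharp and does not depend on the dimension.

\begin{theorem}[Explained Variance]\label{thm:var}
Let $X_1,\dots,X_n$ be independent, finitely valued, $1$-subgaussian random vectors with sum $S$. Let $Z$ consist of the final state and the random string of a $k$-pass algorithm with $s$ bits of memory. Then
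\[
\E\,\bigl|\E[S\mid Z]\bigr|^2\le(2+o(1))\,\frac{nks}{\log n}.
\]
\end{theorem}

Section~\ref{sec:app} gives applications. For instance, $\ell_2$ point query on $N$ updates needs $\Omega(\ve^{-2}\log(\ve^2N)/k)$ bits. The corresponding bound in \cite{BGL24} requires $\ve^{-2}$ to be at most a small power of $N$.

\subsection{Technical Overview}

\paragraph{Variance.} Consider one stream and one pass, and suppose that the estimate $\E[S\mid Z]$ has variance $\ve n$. Follow the Doob martingale of this estimate. Over a typical window of $L$ steps, it moves by an amount of variance $\ve L$, determined by the memory states at the two ends of the window. The first bit of the window has covariance $\ve$ with this amount. So the later state holds about $\ve^2/(2\ve L)=\ve/(2L)$ nats about that bit. Summing over $L$ gives $\frac\ve2\ln n$.

For several passes, we fix the states between passes. This leaves a set of inputs of width $2^{ks}$. We run the same argument inside this set and control the drift caused by the conditioning.

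\paragraph{Stopping times.} Cut the input into a constant number of intervals and reveal the states at their ends in order of time. The conditional mean of one stream's sum is then a martingale, which we embed in a Brownian motion. Independence of the intervals forces the whole embedding to take time close to $1$. The algorithm becomes a stopping time whose mean is the variance it explains.

\paragraph{Direct product.} Conditioning on an event of probability $e^{-ct}$ costs $O(c)$ nats per stream. We show that a typical stream then still looks like the input of a genuine protocol. The error in this simulation does not grow with $k$.

\paragraph{Earlier ideas that we use.} Measuring progress by variance, and splitting the entropy of a state among earlier inputs, both come from \cite{BGW20}. Conditioning on end-of-pass states is used in \cite{BGL24}. Our simulation of a conditioned transcript adapts the method of Braverman, Rao, Weinstein and Yehudayoff \cite{BRWY13}, which builds on \cite{Raz98}. Passing to a threshold statement by sampling follows \cite{Rao11}. The embedding is Skorokhod's \cite{Sko65}. Computing thresholds by Chinese remaindering goes back to Sinha and Thathachar \cite{ST97}.

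\subsection{Future Directions}

Two gaps remain. When $\gamma>0$ and either $k=O(1)$ or $t=O(k)$, our upper and lower bounds have different leading constants. When $t\ll\log\log n$ and $k$ is large, the additive $\log\log n$ in Theorem~\ref{thm:upper}(a) is not matched by our lower bound.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:width} proves the variance inequality, Section~\ref{sec:lower} the lower bounds and their applications, and Section~\ref{sec:upper} the upper bounds.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the base-$2$ logarithm and $|\cdot|$ for the Euclidean norm. For a random vector $V$, let $\Var(V)=\E|V-\E V|^2$. We call $V$ \emph{$a$-subgaussian} if $\E e^{v\cdot V}\le e^{a|v|^2/2}$ for all $v$. Such a vector has mean zero. A vector of independent centered coordinates, each confined to an interval of length $2$, is $1$-subgaussian.

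\paragraph{Basics of information theory.} Entropy $\Ent$, mutual information $\I$ and divergence $\D$ are in nats. We use the chain rules and the Donsker--Varadhan inequality
\begin{equation}\label{eq:dv}
\E_\pi f\le\D(\pi\|\mu)+\ln\E_\mu e^f.
\end{equation}
If $V$ is $a$-subgaussian under $\mu$, it gives, for every vector $v$,
\begin{equation}\label{eq:sg}
v\cdot\E_\pi V-\tfrac a2|v|^2\le\D(\pi\|\mu),\qquad\text{and so}\qquad|\E_\pi V|^2\le2a\,\D(\pi\|\mu).
\end{equation}
If $\mu$ is a product measure, then $\D(\pi\|\mu)$ is at least the sum of the divergences of the marginals. If two variables are independent under $\mu$, their mutual information under $\pi$ is at most $\D(\pi\|\mu)$.

\paragraph{Multi-pass streaming algorithms.} Let $M_{i,j}\in\{0,1\}^s$ be the state after item $j$ of pass $i$, with $M_{i+1,0}=M_{i,n}$. The state $M_{i,j}$ is an arbitrary function of $i$, $j$, $M_{i,j-1}$, $X_j$ and a random string, which is not charged to the memory. The answers are functions of $M_{k,n}$ and that string. Delivering the $t$ bits of $X_j$ in a single step only strengthens the lower bounds.

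\paragraph{The function $\kappa$.} The following facts are proved in Appendix~\ref{app:kappa}.

\begin{claim}\label{cl:kappa}
The function $\kappa$ is nonincreasing and continuous on $[0,\infty)$, and $\kappa(0)=1$. For $\gamma\le1/2$, we have $(1-2\gamma)^2/16\le\kappa(\gamma)\le\cos^2(\pi\gamma)$.
\end{claim}

\section{Properties of Bounded-Width Sets}\label{sec:width}

Let $\Omega$ be a set of sequences of length $n$. The \emph{residual} of a prefix is the set of suffixes that complete it to a member of $\Omega$. The \emph{width} of $\Omega$ is the maximum over $j$ of the number of distinct nonempty residuals of prefixes of length $j$.

\begin{claim}\label{cl:width}
Take a deterministic $k$-pass algorithm with $s$ bits of memory and a set $F\subseteq[n]$ containing $n$. Prescribe the value of $M_{i,j}$ for all $i\in[k]$ and $j\in F$. The set of inputs that produce these values has width at most $2^{ks}$.
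\end{claim}

\begin{proof}
The prescribed values specify a starting state for every pass. Run the $k$ passes side by side from these states. By induction on the pass, an input lies in the set exactly when each run meets all its prescribed values. So the residual of a prefix is either empty or determined by the $k$ current states.
\end{proof}

\subsection{A Variance Inequality}

\begin{lemma}\label{lem:var}
Let $\mu$ be the law of independent, finitely valued, $1$-subgaussian vectors $X_1,\dots,X_n$ with sum $S$. Let $\Omega$ have width at most $e^w$ and measure $e^{-h}$, and put $\nu=\mu(\cdot\mid\Omega)$. For every integer $2\le K\le n$,
\[
\Delta:=\sum_{\ell=1}^n\E_\nu|X_\ell|^2-\Var_\nu(S)\le\frac{2n}{\ln K}\Bigl(w+7\sqrt{K/n}\,(w+h)\Bigr).
\]
\end{lemma}

\begin{proof}
Expectations and information quantities are taken under $\nu$. Write $\langle V,V'\rangle=\E[V\cdot V']$ and $\|V\|^2=\langle V,V\rangle$. Let $\Omega_j$ be the residual of $X_{\le j}$, and set $\Omega_j=\Omega_n$ for $j>n$. Then $\Ent(\Omega_j)\le w$, and $\Omega_n$ is constant. The law of $X_{>j}$ given $X_{\le j}$ depends only on $\Omega_j$. Define
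\[
U_\ell=\E[X_\ell+\dots+X_n\mid X_{<\ell}],\qquad G_\ell=U_\ell-U_{\ell+1},\qquad d_\ell=\E[X_\ell\mid X_{<\ell}],
\]
all equal to zero for $\ell>n$. Both $U_\ell$ and $d_\ell$ are functions of $\Omega_{\ell-1}$, and $\E[G_\ell\mid X_{<\ell}]=d_\ell$.

Let $\delta_\ell$ be the expected divergence of the law of $X_\ell$ given $X_{<\ell}$ from its law under $\mu$. The chain rule and \eqref{eq:sg} give
\begin{equation}\label{eq:drift}
\sum_\ell\delta_\ell=h,\qquad\sum_\ell\|d_\ell\|^2\le2h.
\end{equation}
The martingale $\E[S\mid X_{\le\ell}]=X_1+\dots+X_\ell+U_{\ell+1}$ has increments $X_\ell-G_\ell$. Thus $\Var(S)=\sum_\ell\|X_\ell-G_\ell\|^2$, and
\begin{equation}\label{eq:AB}
\Delta=2A-B,\qquad\text{where}\quad A=\sum_\ell\langle X_\ell,G_\ell\rangle,\quad B=\sum_\ell\|G_\ell\|^2.
\end{equation}
Put $\theta=\sqrt{K/n}$. Fix $L\in[K]$ and consider
\[
T_\ell=U_\ell-U_{\ell+L}=G_\ell+\dots+G_{\ell+L-1},
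\]
which is a function of $X_{<\ell}$ and $\Omega_{\ell+L-1}$.

\paragraph{Correlation.} For $i>\ell$ we have $\langle X_\ell,G_i\rangle=\langle X_\ell,d_i\rangle$. Let $V_i$ be the sum of the $X_\ell$ with $i-L<\ell<i$. Then
\[
\sum_\ell\langle X_\ell,T_\ell\rangle=A+\sum_i\langle d_i,V_i\rangle=A+\sum_i\bigl\langle d_i,\E[V_i\mid\Omega_{i-1}]\bigr\rangle.
\]
Under $\mu$, the vector $V_i$ is $L$-subgaussian. The expected divergence of $\nu(\cdot\mid\Omega_{i-1})$ from $\mu$ equals $h+\Ent(\Omega_{i-1})$. So \eqref{eq:sg} gives $\|\E[V_i\mid\Omega_{i-1}]\|^2\le2L(w+h)$. By Cauchy--Schwarz and \eqref{eq:drift},
\begin{equation}\label{eq:corr}
\sum_\ell\langle X_\ell,T_\ell\rangle\ge A-2(w+h)\sqrt{nL}.
\end{equation}

\paragraph{Second moment.} The vectors $G_i-d_i$ are martingale differences, and $\|G_i-d_i\|\le\|G_i\|$. Split each $T_\ell$ into its martingale part and its drift, and use $|x+y|^2\le(1+\theta)|x|^2+(1+1/\theta)|y|^2$. Each index lies in at most $L$ windows, so
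\begin{equation}\label{eq:second}
\sum_\ell\|T_\ell\|^2\le(1+\theta)LB+2(1+1/\theta)L^2h.
\end{equation}

\paragraph{Information.} Let $\lambda=1/((1+\theta)L)$. Condition on $X_{<\ell}$ and $\Omega_{\ell+L-1}$, which fixes $T_\ell$, and apply \eqref{eq:sg} to $X_\ell$ with $v=\lambda T_\ell$. Averaging gives
\[
\lambda\langle X_\ell,T_\ell\rangle-\frac{\lambda^2}2\|T_\ell\|^2\le\delta_\ell+\I(X_\ell;\Omega_{\ell+L-1}\mid X_{<\ell}).
\]
Sum over $\ell$ and substitute \eqref{eq:drift}--\eqref{eq:second}:
\begin{equation}\label{eq:scale}
\frac1{(1+\theta)L}\Bigl(\frac\Delta2-2(w+h)\sqrt{nL}-\frac{Lh}\theta\Bigr)\le h+\sum_\ell\I(X_\ell;\Omega_{\ell+L-1}\mid X_{<\ell}).
\end{equation}

Now sum \eqref{eq:scale} over $L\in[K]$. For each $j<n$, the chain rule gives $\sum_{\ell\le j}\I(X_\ell;\Omega_j\mid X_{<\ell})\le w$, and the terms with $j\ge n$ vanish. Since $\sum_{L\le K}L^{-1/2}\le2\sqrt K$ and $K=\theta^2n$,
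\[
\frac\Delta2\sum_{L\le K}\frac1L\le(1+\theta)(nw+Kh)+4(w+h)\sqrt{nK}+\frac{Kh}\theta\le nw+7\theta n(w+h).
\]
The harmonic sum is at least $\ln K$, which proves the lemma.
\end{proof}

From now on we take $K=\lceil n/\ln^2n\rceil$, so that the lemma reads
\begin{equation}\label{eq:use}
\Delta\le(2+o(1))\,\frac n{\ln n}\Bigl(w+O\Bigl(\frac h{\ln n}\Bigr)\Bigr).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:var}}

Fix the random string. Let $Z'$ list all $k$ end-of-pass states. By Jensen's inequality, replacing $Z$ by $Z'$ can only increase the left-hand side.

By Claim~\ref{cl:width}, each value of $Z'$ defines a set of width at most $e^w$, where $w=ks\ln2$. Over these sets, the average of $h$ is $\Ent(Z')\le w$. The average of $\Delta$ is
\[
\E|S|^2-\E\Var(S\mid Z')=\E\bigl|\E[S\mid Z']\bigr|^2.
\]
Averaging \eqref{eq:use} completes the proof.\qed

\section{Multi-Pass Lower Bound for the $t$-Coins Problem}\label{sec:lower}

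\subsection{Protocols for a Single Stream}

In an \emph{$r$-player protocol}, $n$ uniform signs are divided among $r$ players, each holding at most $2n/r$ of them. A public random variable $R$ is independent of the signs. The players send finitely many messages $\Pi=(\Pi_1,\Pi_2,\dots)$, and the order of the speakers is fixed. Each message takes finitely many values. Its distribution is determined by $R$, the earlier messages, and the speaker's signs. Let $\sigma$ be the sum of all signs divided by $\sqrt n$.

\begin{lemma}\label{lem:stop}
Suppose that some function of $(R,\Pi)$ equals $\sgn\sigma$ with probability at least $1-\gamma$. Then $\hat\sigma=\E[\sigma\mid R,\Pi]$ satisfies $\E\hat\sigma^2\ge\kappa(\gamma+5r^{-1/6})$.
\end{lemma}

\begin{proof}
Extend the protocol by letting the players announce their signs in turn. Write $\sigma=\sum_b\sigma_b$, where $\sigma_b$ is the contribution of player $b$. Given $R$ and any prefix of the transcript, the players' inputs are independent, and the next message changes only the speaker's conditional law. So the martingale
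\[
m_u=\E[\sigma\mid R,\Pi_{\le u}]=\sum_b\E[\sigma_b\mid R,\Pi_{\le u}]
\]
runs from $0$ to $\sigma$, and only the speaker's term changes at each step.

We realize the extended transcript on the probability space of a Brownian motion $W$. Draw $R$ at time $\tau_0=0$. Given the history at time $\tau_{u-1}$, write the law of $m_u-m_{u-1}$ as a mixture of mean-zero laws on at most two points. Pick one of them using auxiliary randomness. Let $\tau_u$ be the first time from $\tau_{u-1}$ on at which $W-W_{\tau_{u-1}}$ hits its support. Then draw $\Pi_u$ from its conditional law given this increment.

The transcript has the correct law, and $W_{\tau_u}=m_u$. Let $\tau$ be the time at which the original protocol ends, and $\tau'$ the time at which the extended one ends. The path is bounded up to $\tau'$, so $\E\tau=\E\hat\sigma^2$. Also $W_{\tau'}=\sigma$.

We show that $\tau'$ is close to $1$. Call player $b$ \emph{active} during $(\tau_{u-1},\tau_u]$ if she sends $\Pi_u$. Let $T_b$ be her total active time, and let $N_b(v)=\int_0^v\mathbf 1\{b\text{ is active}\}\,dW$. This is a bounded martingale with final value $\sigma_b$ and total quadratic variation $T_b$. It\^o's formula gives
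\[
\sigma_b^2-T_b=2\int N_b\,dN_b,\qquad\E(\sigma_b^2-T_b)^2=4\,\E\int N_b^2\,d\langle N_b\rangle=\tfrac23\,\E\sigma_b^4.
\]
For different players these stochastic integrals are orthogonal, because their active times are disjoint. Put $v_b=\E\sigma_b^2$, so that $\sum_bv_b=1$ and $\sum_bv_b^2\le2/r$. Since $\E\sigma_b^4\le3v_b^2$,
\[
\E\Bigl(\sum_b\sigma_b^2-\tau'\Bigr)^2\le\frac4r,\qquad\E\Bigl(\sum_b\sigma_b^2-1\Bigr)^2\le\frac4r.
\]
Hence $\E(\sigma-W_1)^2=\E|\tau'-1|\le4/\sqrt r$. With $a=r^{-1/6}$, we get
\[
\Pr[\sgn\sigma\ne\sgn W_1]\le\Pr[|W_1|\le a]+\frac4{a^2\sqrt r}\le5r^{-1/6}.
\]

So at time $\tau$ the protocol has a guess for $\sgn W_1$ that errs with probability at most $\gamma+5r^{-1/6}$. On $\{\tau<1\}$, the difference $W_1-W_\tau$ is a centered Gaussian given the past, so $\sgn W_\tau$ is at least as good a guess. On $\{\tau\ge1\}$, stopping at time $1$ makes no error. Therefore $\min\{\tau,1\}$ has error at most $\gamma+5r^{-1/6}$ and mean at most $\E\hat\sigma^2$.
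\end{proof}

\subsection{Lower Bound for Many Streams}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ve\le1/32$ be a small constant depending on $\gamma$ and $\eta$, and put
\[
r=\lceil\ve^{-6}\rceil,\qquad c=\frac{\ve^3}{6r^2}.
\]
The constants in $O(\ve)$ below are absolute. Suppose that an algorithm within the memory bound gives at most $\gamma t$ wrong answers with probability $p>e^{-ct}$.

Running $N$ independent copies of it gives an algorithm for $Nt$ streams with $Ns$ bits and success probability at least $p^N$. So we may assume that $t$ is large in terms of $\ve$. By fixing the random string, we may also assume that the algorithm is deterministic.

\paragraph{Making success visible.} Choose a uniformly random set $J_0$ of $\lceil\ve t\rceil$ streams. Let $\mathcal A$ be the event that at most a fraction $\gamma+\ve$ of the answers in $J_0$ are wrong. Let $\mathcal B$ be the event that more than $(\gamma+2\ve)t$ answers are wrong in total.

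By Hoeffding's inequality for sampling without replacement \cite{Hoe63}, the sampled fraction deviates from the true one by more than $\ve$ in a given direction with probability at most $e^{-2\ve^3t}$. Thus, for large $t$,
\[
\Pr[\mathcal A]-\ve^{-1}\Pr[\mathcal A\cap\mathcal B]\ge e^{-ct}-(1+\ve^{-1})e^{-2\ve^3t}\ge e^{-2ct}.
\]
Fix $J_0$ and the contents of its streams so that the left-hand side is still at least $e^{-2ct}$. The event $\mathcal A$ is now determined by the final state.

From here on, ``stream'' means a stream outside $J_0$. Let $P$ be the uniform distribution on these streams, and let $Q=P(\cdot\mid\mathcal A)$. Then
\begin{equation}\label{eq:QP}
\D(Q\|P)\le2ct,\qquad Q(\mathcal B)\le\ve.
\end{equation}
In particular, under $Q$ the answer for a uniformly random stream is wrong with probability at most $(\gamma+3\ve)/(1-2\ve)=\gamma+O(\ve)$.

\paragraph{A protocol for one stream.} Cut $[n]$ into $r$ intervals of nearly equal length. Let $Y_b$ be the part of the input in interval $b$, and $Y_{-b}$ the rest. Let $\Pi_1,\dots,\Pi_{kr}$ be the states at the ends of the intervals, in order of time. If $\Pi_u$ ends interval $b(u)$, then it is a function of $\Pi_{<u}$ and $Y_{b(u)}$.

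Put $m=\lfloor\ve t/r\rfloor$. Independently of the input, choose uniformly at random a \emph{target} stream and $r$ ordered lists $J_1,\dots,J_r$ of $m$ streams each, with all these streams distinct. Also choose independent uniform $a_1,\dots,a_r\in\{0,\dots,m\}$. Let $R$ consist of these choices and, for every $b$, of the following bits:
\begin{itemize}
\item all bits of the first $a_b$ streams of $J_b$;
\item the bits in interval $b$ of the other streams of $J_b$.
\end{itemize}
Let $Y^*=(Y^*_1,\dots,Y^*_r)$ be the contents of the target, split by interval. The number $t'$ of unlisted streams, including the target, is at least $(1-3\ve)t$.

Define an $r$-player protocol as follows. The public variable $R$ is drawn as under $Q$. The input $Y^*$ is uniform and independent of $R$. Player $b(u)$ draws her message from $Q(\Pi_u\mid R,\Pi_{<u},Y^*_{b(u)})$, chosen arbitrarily where this is undefined. Call the resulting law $P'$.

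\begin{claim}\label{cl:sim}
The divergence of the law of $(R,Y^*,\Pi)$ under $Q$ from its law under $P'$ is at most $\ve^2$.
\end{claim}

We prove the claim below, and first use it to finish the argument.

\paragraph{The target is estimated well.} Let $\sigma$ be the sum of $Y^*$ divided by $\sqrt n$. Put $\hat\sigma=\E_{P'}[\sigma\mid R,\Pi]$ and $f=(\sigma-\hat\sigma)^2$. By Claim~\ref{cl:sim} and Pinsker's inequality, the algorithm's answer for the target is wrong with probability at most $\gamma+O(\ve)$ under $P'$. Lemma~\ref{lem:stop} gives
\[
\E_{P'}f=1-\E_{P'}\hat\sigma^2\le1-\kappa(\gamma+O(\ve)).
\]
Under $P'$ the variable $\sigma$ is $1$-subgaussian, so $\E_{P'}e^{\sigma^2/4}\le\sqrt2$. By Jensen's inequality the same bound holds for $\hat\sigma$, and by Cauchy--Schwarz $\E_{P'}e^{f/16}\le\sqrt2$. Since $\ve\le1/32$, Taylor expansion yields $\ln\E_{P'}e^{\ve f}\le\ve\,\E_{P'}f+O(\ve^2)$. Applying \eqref{eq:dv} to $\ve f$, with Claim~\ref{cl:sim}, we obtain
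\begin{equation}\label{eq:well}
\E_Qf\le1-\kappa(\gamma+O(\ve))+O(\ve).
\end{equation}

\paragraph{The target cannot be estimated so well.} Let $C$ consist of the lists, the numbers $a_b$, and the entire contents of the listed streams. Condition on $(C,\Pi)$. Because $\Pi$ determines $\mathcal A$, the conditional laws under $Q$ and $P$ coincide.

By Claim~\ref{cl:width}, the $t'$ unlisted streams are then uniform on a set of width at most $e^w$, where $w=ks\ln2$. Its measure is $e^{-h}=P(\Pi\mid C)$. By \eqref{eq:QP},
\[
\E_Qh\le\Ent_Q(\Pi\mid C)+\D(Q\|P)\le rw+2ct.
\]
The target is uniform among the unlisted streams. For each choice of it, $\hat\sigma$ is a function of $(C,\Pi)$. So $nt'\,\E_Qf$ is at least the expected conditional variance of the vector of their $t'$ sums.

We have $w\le(\kappa(\gamma)-\eta)\frac t2\ln n$, and $r$ is a constant. Therefore \eqref{eq:use} gives
\begin{equation}\label{eq:badly}
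\E_Qf\ge1-\frac t{t'}\bigl(\kappa(\gamma)-\eta+o(1)\bigr)\ge1-\kappa(\gamma)+\eta-O(\ve)-o(1).
\end{equation}
Together, \eqref{eq:well} and \eqref{eq:badly} say that
\[
\kappa(\gamma+O(\ve))\le\kappa(\gamma)-\eta+O(\ve)+o(1).
\]
For small $\ve$ and large $n$, this contradicts the continuity of $\kappa$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:sim}]
All expectations and information quantities are under $Q$. By the chain rule, the divergence equals
\begin{equation}\label{eq:split}
\E\,\D\bigl(Q(Y^*\mid R)\,\big\|\,\text{uniform}\bigr)+\sum_u\I\bigl(\Pi_u;Y^*_{-b(u)}\mid R,\Pi_{<u},Y^*_{b(u)}\bigr).
\end{equation}
Condition on all of $R$ except the identity of the target. The $t'$ unlisted streams are still independent and uniform under $P$. By \eqref{eq:QP}, their expected divergences sum to at most $2ct$. So the first term of \eqref{eq:split} is at most $2ct/t'\le4c$.

For the second term, fix a player $b$. Insert the target into $J_b$ at position $a_b+1$, obtaining a list $J^+$ of length $m+1$. Let $R_b$ consist of $J^+$, the bits of its streams in interval $b$, and the part of $R$ that belongs to the other lists.

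The number $a_b$ is uniform and independent of $R_b$ and the input. Knowing $(R,Y^*_b)$ is the same as knowing $R_b$, $a_b$, and the remaining bits of the first $a_b$ streams of $J^+$. Hence the chain rule along $J^+$ gives
\begin{equation}\label{eq:list}
\I(\Pi_u;Y^*_{-b}\mid R,\Pi_{<u},Y^*_b)\le\frac1{m+1}\,\I(\Pi_u;Y_{-b}\mid R_b,\Pi_{<u}).
\end{equation}

Consider the potential $\Psi_u=\I(Y_b;Y_{-b}\mid R_b,\Pi_{\le u})$. If $b(u)=b$, then $\Pi_u$ is a function of $(Y_b,\Pi_{<u})$, and so
\[
\Psi_{u-1}-\Psi_u=\I(\Pi_u;Y_{-b}\mid R_b,\Pi_{<u}).
\]
Otherwise $\Pi_u$ is a function of $(Y_{-b},\Pi_{<u})$, and the symmetric identity shows that $\Psi_u\le\Psi_{u-1}$. Moreover $\Psi_0\le2ct$ by \eqref{eq:QP}, since $Y_b$ and $Y_{-b}$ are independent given $R_b$ under $P$.

Summing \eqref{eq:list} over the messages of player $b$ therefore gives at most $2ct/(m+1)\le2cr/\ve$. In total, \eqref{eq:split} is at most $4c+2cr^2/\ve\le\ve^2$.
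\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sum}]
Given $\eta>0$, choose $\gamma'\in(\gamma,1/2)$ with $\kappa(\gamma')\ge\kappa(\gamma)-\eta$. As $N\to\infty$, the probability that $N$ independent copies of the algorithm give at most $\gamma'Nt$ wrong answers tends to $1$. So for $n\ge n_0(\gamma',\eta)$, Theorem~\ref{thm:main} forces $ks>(\kappa(\gamma)-2\eta)\cdot\frac12t\log n$.
\end{proof}

\subsection{Data Stream Applications}\label{sec:app}

In \emph{$\ell_2$ point query}, a vector $x$ receives $\pm1$ updates. Each coordinate must then be estimated to within $\ve|x|$, with probability at least $2/3$.

\begin{corollary}[Point Query and Heavy Hitters]
Let $\ve$ be below a small absolute constant, let the dimension be at least $\ve^{-2}$, and let $\ve^2N$ exceed a large absolute constant. For every $k$, point query on at most $N$ updates in $k$ passes requires $\Omega(\ve^{-2}\log(\ve^2N)/k)$ bits. The same holds for listing all coordinates with $|x_i|\ge\ve|x|$, with every listed value accurate to within $\ve|x|$.
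\end{corollary}

\begin{proof}
The second task solves the first, by answering $0$ on unlisted coordinates. For the first, take $t=\lfloor\alpha\ve^{-2}\rfloor$ for a small constant $\alpha$, and $n=\lfloor N/t\rfloor$. Feed in the $t$-Coins input, so that $x=S$.

With probability at least $0.99$ we have $\ve|S|\le10\sqrt{\alpha n}$. For each $i$, with probability at least $0.99$ we have $|S_i|>10\sqrt{\alpha n}$. So the estimate of $S_i$ has the wrong sign with probability at most $1/3+0.02$, and Corollary~\ref{cor:sum} applies.
\end{proof}

The next bound is obtained from Fisher information, as is standard in estimation under communication constraints \cite{BHO20}.

\begin{corollary}[Biased Coins]
Let $0<\beta\le1/2$, and let the bits of stream $i$ have mean $\theta_i\in[-\beta,\beta]$. Suppose that for every $\theta$ and every $i$ with $|\theta_i|=\beta$, the answer $A_i\in\{-1,1\}$ equals $\sgn\theta_i$ with probability at least $2/3$. Then $ks=\Omega\bigl(t\log n/(\beta^2n)\bigr)$.
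\end{corollary}

\begin{proof}
We have $\partial_i\E_\theta A_i=\E_\theta[A_i(S_i-n\theta_i)]/(1-\theta_i^2)$. Apply Theorem~\ref{thm:var} to the vectors $X_j-\theta$. By Cauchy--Schwarz,
\[
\sum_i(\partial_i\E_\theta A_i)^2=O(nks/\log n)\qquad\text{for every }\theta.
\]
For $\theta$ uniform in $[-\beta,\beta]^t$, each $\partial_i\E_\theta A_i$ has mean at least $1/(3\beta)$. So the sum has mean at least $t/(9\beta^2)$.
\end{proof}

\paragraph{Other interleavings.} Consider any fixed order of $nt$ uniform bits in which each window of $t\lceil\sqrt n\rceil$ updates contains $O(\sqrt n)$ bits of each stream. This includes the good orders of \cite{BGW20,BGL24}. Cut the input into such windows, and treat the vector of sums in each window as one item. The free random string can regenerate a window from this vector. There are $\Theta(\sqrt n)$ items, and each is $O(\sqrt n)$-subgaussian. After rescaling, Theorem~\ref{thm:var} bounds the explained variance by $O(nks/\log n)$, again for all $t$ and $k$.

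\section{Upper Bounds for the $t$-Coins Problem}\label{sec:upper}

\subsection{Algorithm for All Majorities}

We prove Theorem~\ref{thm:upper}(a). We may assume that $k\le\log n$, since the bound is already $O(t+\log\log n)$ at $k=\lfloor\log n\rfloor$. We reserve $t$ bits for finished answers.

Suppose first that $t\ge\log^2n$. Each pass handles $q\le\lceil t/k\rceil=(1+o(1))t/k$ streams. It stores their vector of partial sums, provided that its norm stays at most $\sqrt{qn}\log n$. By Doob's inequality, this fails in a given pass with probability at most $1/\log^2n$. A volume bound shows that the ball contains $O(\sqrt n\log n)^q$ integer points. So $q\,(\frac12\log n+O(\log\log n))$ bits suffice.

Now suppose that $t<\log^2n$. With probability $1-o(1)$, every stream satisfies
\[
\sqrt n/\log^3n<|S_i|<\sqrt n\log n.
\]
Let $N=p_1\cdots p_m$ be the first product of initial primes that exceeds $4\sqrt n\log n$. Chebyshev's estimates give $p_m=O(\log n)$, and so $N=O(\sqrt n\log^2n)$. If $a_j$ is the inverse of $N/p_j$ modulo $p_j$, then
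\[
\frac{S_i}N\equiv\sum_{j=1}^m\frac{a_jS_i\bmod p_j}{p_j}\pmod1.
\]
The absolute value of $S_i/N$ lies between $\Omega(\log^{-5}n)$ and $1/4$. Its sign is therefore determined by the terms on the right, each rounded to $O(\log\log n)$ bits.

List the pairs $(i,p_j)$ stream by stream, and give each the weight $\log p_j$. Cut the list into $k$ consecutive groups of weight at most $(t\log N)/k+\log p_m$. Each pass maintains the residues for one group, packed into one integer. At its end, it adds up the rounded terms and records the answers for completed streams. At most one stream is partly done, and its partial sum modulo $1$ is carried forward. The memory is $(t\log N)/k+t+O(\log\log n)$.\qed

\subsection{Algorithm with Early Stopping}

We prove Theorem~\ref{thm:upper}(b). Write $\kappa=\kappa(\gamma)$. By continuity, there are $\ve>0$ and a stopping time $\tau$ with error at most $\gamma-3\ve$ and mean at most $\kappa+\eta/8$.

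\paragraph{A rule for one stream.} Round $\tau$ up to a positive multiple of $1/r$, where $r=\lceil8/\eta\rceil$. This adds at most $\eta/8$ to the mean. It does not increase the error, because $\sgn W_\tau$ is the best guess available at time $\tau$. Define
\[
\pi_u(x)=\Pr[\tau=u/r\mid\tau\ge u/r,\ W_{u/r}=x],\qquad\pi_r=1.
\]
Consider the rule that stops at time $u/r$ with probability $\pi_u(W_{u/r})$, if it has not stopped earlier. By induction on $u$, it gives the same joint law of $(\tau,W_\tau)$, and hence the same mean and error. Replacing each $\pi_u$ by a continuous $[0,1]$-valued function that is close to it in Gaussian $L^1$ changes both arbitrarily little.

Cut $[n]$ into $r$ nearly equal intervals. Apply the rule to the partial sums of one stream, divided by $\sqrt n$, reading the intervals in cyclic order. If the counter ever exceeds $\sqrt n\log n$ in absolute value, stop and answer arbitrarily. This happens with probability $o(1)$. By the central limit theorem, for large $n$ and every starting interval, the rule errs with probability at most $\gamma-\ve$. Its expected duration is at most $\kappa+\eta/3$ passes, and it never exceeds one pass.

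\paragraph{Scheduling.} Keep $\lceil(\kappa+\eta/2)t/(k-1)\rceil$ counters, and put the streams in a queue. At each interval boundary, free counters take the next streams from the queue.

The starting interval of a stream is determined by the streams ahead of it. So Azuma's inequality applies. With probability $1-2e^{-\Omega(t)}$, at most $\gamma t$ answers are wrong and the durations sum to at most $(\kappa+\eta/2)t$. All counters are busy until the queue is empty. In this event, the last stream therefore starts within $k-1$ passes and finishes within $k$.

Each counter takes $(\frac12+o(1))\log n$ bits. The status and answer of each stream take $O(\log r)$ bits. This gives the stated memory bound.\qed

\appendix

\section{Omitted Proof in Section~\ref{sec:prelim}}\label{app:kappa}

\begin{proof}[Proof of Claim~\ref{cl:kappa}]
Monotonicity is immediate. Choosing between two stopping times by an independent coin shows that $\kappa$ is convex, and hence continuous on $(0,\infty)$.

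Let $\Phi$ be the standard normal distribution function. The error of $\tau$ equals
\[
\E\,\Phi\bigl(-|W_\tau|/\sqrt{1-\tau}\bigr),
\]
where the integrand is $0$ if $\tau=1$. Suppose that $\E\tau\le1-2a$ for some $a>0$. Then $\Pr[\tau\le1-a]\ge a$. Since $\E W_\tau^2\le1$, we also have $\Pr[|W_\tau|>\sqrt{2/a}]\le a/2$. So the error is at least $\frac a2\Phi(-\sqrt2/a)>0$. This proves that $\kappa(\gamma)\to1=\kappa(0)$ as $\gamma\to0$.

If $\tau$ has error at most $\gamma$, then $2\Phi(x)-1\le\sqrt{2/\pi}\,x$ for $x\ge0$ gives
\[
1-2\gamma\le\Pr[\tau>1/2]+\frac2{\sqrt\pi}\,\E|W_\tau|\le2\,\E\tau+\frac2{\sqrt\pi}\sqrt{\E\tau}\le4\sqrt{\E\tau}.
\]
This is the lower bound. For the upper bound, the constant stopping time $v$ has error $\frac1\pi\arccos\sqrt v$, and we take $v=\cos^2(\pi\gamma)$.
\end{proof}

\end{document}
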